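\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={5.8in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\lp}{\mathsf{lp}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Lp}{\mathsf{Lp}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\cc}{\textsc{Correlation Clustering}}

\title{A Short Proof that Sherali-Adams Beats Two\\ for Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cc, the edges of a complete graph carry signs, and we look for a
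partition of the vertices that disagrees with as few signs as possible.
Cohen-Addad, Lee, and Newman~\cite{CLN22} obtained the first approximation
ratio below $2$: they rounded $O(1/\eps^2)$ rounds of the Sherali-Adams
hierarchy within a factor of $1.994+\eps$. Their proof is a long case
analysis, and later algorithms with better ratios rely on preclustering
or on weak regularity.

We give a short, self-contained proof of their theorem, for the same
relaxation and with the better ratio $7/4+\eps$. We bound the error of
correlated rounding by the variances of the variables being rounded,
which lets us charge it directly to the LP value. What remains is one
inequality for each of the four types of signed triangle, and each is
checked by hand in a few lines.
\end{abstract}

\section{Introduction}

Many clustering tasks start from pairwise judgments: two items are
declared similar or dissimilar, and the judgments need not be consistent.
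\cc, introduced by Bansal, Blum, and Chawla~\cite{BBC04}, asks for the
partition that fits them best. The input is a complete graph on $n$
vertices with a sign on every edge. A partition \emph{violates} a $+$edge
if it separates the endpoints, and a $-$edge if it keeps them together.
The objective is to minimize the number of violated edges.

Charikar, Guruswami, and Wirth~\cite{CGW05} showed that the problem is
APX-hard and that the integrality gap of its standard LP lies between $2$
and $4$. Pivot-based rounding lowered the upper bound to
$2.5$~\cite{ACN08} and then to $2.06$~\cite{CMSY15}. Cohen-Addad, Lee, and
Newman~\cite{CLN22} went below $2$ by moving to the Sherali-Adams
hierarchy. Their main theorem is the following statement with $1.994$ in
place of $7/4$.

\begin{theorem}\label{thm:main}
Let $0<\eps\le 1$. The Sherali-Adams relaxation of \cc{} with
$O(1/\eps^2)$ rounds has integrality gap at most $7/4+\eps$, and a
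$(7/4+\eps)$-approximate clustering can be found deterministically in time
$n^{O(1/\eps^2)}$.
\end{theorem}

The only outside result that our proof uses is that linear programs can be
solved in polynomial time. As in~\cite{CLN22}, the algorithm picks a random
pivot, rounds its $+$neighbors in a correlated way, and rounds its
$-$neighbors independently. The analysis is shorter for three reasons.

\begin{itemize}
\item \emph{The rounding error is relative.} In~\cite{CLN22}, correlated
rounding incurs a small additive error per pair, which pairs of tiny LP
value cannot absorb. This forces a division of the $+$edges into short,
medium, and long ones, and a second analysis of the triangles for all
combinations of lengths. We run the conditioning argument of Barak,
Raghavendra, and Steurer~\cite{BRS11} while keeping track of the initial
variances. The resulting error is a small multiple of the LP value that
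the iteration removes (Lemma~\ref{lem:rounding} and
Claim~\ref{claim:error}). So all $+$edges are treated alike, and the
instance needs no preprocessing. This is the main new step.

\item \emph{One variance pays for the bad triangles.} To get below $2$,
\cite{CLN22} counts bad and chargeable triangles by a matching argument.
We use only that a variance is nonnegative (Claim~\ref{claim:variance}).
This idea comes from work on the cluster LP. Cao et al.~\cite{CCL24} used
the positive semidefiniteness of the covariance matrix at a pivot in a
factor-revealing SDP, and Garc\'ia-Soriano and Schohn~\cite{GS26} replaced
the SDP by an explicit sum of variances with numerically fitted weights.
Here, equal weights on all $+$neighbors suffice.

\item \emph{The rounding probabilities are linear.} A $-$neighbor joins the
pivot with $5/6$ times the probability that the LP suggests, in place of
the square-root rule of~\cite{CLN22}. The hardest triangle then reduces to
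two quadratics with negative discriminant.
\end{itemize}

\subsection{Further Related Work}

Better ratios than $7/4$ are known, by longer routes. Cohen-Addad, Lee, Li,
and Newman~\cite{CLLN23} reached $1.73+\eps$. They control the rounding
error by first \emph{preclustering} the instance, and they combine two
rounding algorithms. Cao et al.~\cite{CCL24} used preclustering and
correlated rounding to solve the exponential-size cluster LP approximately,
and obtained $1.485+\eps$. The local search algorithm of Cohen-Addad et
al.~\cite{CLP24}, with ratio $1.847+\eps$, is also implemented through
preclustering.

Garc\'ia-Soriano and Schohn~\cite{GS26} avoid preclustering by building an
approximate separation oracle for the dual of the cluster LP from a
localization procedure and the weak regularity lemma. The oracle also
implements the local search of~\cite{CLP24}. Their rounding gives
$1.3865+\eps$, and a preprint of Azizeddin and Kipouridis~\cite{AK26} goes
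slightly below $4/3$. Both analyses are computer-assisted. The guarantees
in these five papers are stated against the integral optimum or against
relaxations other than the one in Theorem~\ref{thm:main}.

\section{Preliminaries}

Let $V$ be the vertex set. We regard each pair $uu$ as a $+$edge, which no
partition violates. For $p\in V$, let
$N_p=\{u\in V: pu\text{ is a $+$edge}\}$, so that $p\in N_p$.

\subsection{The Sherali-Adams Relaxation}

We use the relaxation of~\cite[Section 2.1]{CLN22}. A solution with $R$
rounds gives, for each $U\subseteq V$ with $|U|\le R$, a probability
distribution $\mu_U$ on the partitions of $U$. These \emph{local
distributions} must be consistent: for $U'\subseteq U$, restricting a sample
of $\mu_U$ to $U'$ yields a sample of $\mu_{U'}$. Hence any event that
involves at most $R$ vertices has a well-defined probability.

Let $y_{uv}$ be the probability that $u$ and $v$ lie in one part, and let
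$y_{puv}$ be the probability that $p$, $u$, and $v$ do. Indices may repeat,
so $y_{uu}=1$ and $y_{puu}=y_{pu}$. The \emph{LP value} of an edge is
\[
\ell_{uv}=\begin{cases}1-y_{uv}&\text{if $uv$ is a $+$edge,}\\
y_{uv}&\text{if $uv$ is a $-$edge.}\end{cases}
\]
The relaxation minimizes the sum of $\ell_{uv}$ over unordered pairs. It is
a linear program of size $n^{O(R)}$. Every clustering gives a solution
whose value is its number of violated edges, and a solution on $V$
restricts to a solution on any subset of $V$.

\section{Algorithm}

Fix an integer $r\ge2$ and a solution with $r+2$ rounds. Throughout,
$\delta=1/\sqrt r$ and $\theta=5/6$.

Ideally, we would draw the $+$neighbors that join the pivot $p$ from a
distribution in which $u$ and $v$ both appear with probability $y_{puv}$.
Such a distribution need not exist. Correlated
rounding~\cite{BRS11,GS11,RT12} approximates one by deciding a few
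\emph{seed} vertices first and then rounding independently with the
conditional probabilities.

\begin{algorithm}[ht]
\caption{Pivot rounding of a nonempty vertex set $V$.}\label{alg}
Choose $p\in V$ and $k\in\{0,\dots,r-1\}$ uniformly and independently\;
Choose seeds $v_1,\dots,v_k\in N_p$ uniformly and independently\;
Draw a partition from $\mu_{\{p,v_1,\dots,v_k\}}$ and record which seeds lie
in the part of $p$\;
For $u\in N_p$, let $q_u$ be the probability under
$\mu_{\{p,v_1,\dots,v_k,u\}}$ that $u$ lies in the part of $p$, conditioned
on the record\;
For $u\notin N_p$, let $q_u=\theta y_{pu}$\;
Form $S$ by including each $u\in V$ independently with probability $q_u$\;
Output the cluster $S$, and recurse on $V\setminus S$ if it is nonempty\;
\end{algorithm}

Since $q_p=1$, the cluster contains the pivot, and there are at most $n$
iterations. The next lemma, proved in Section~\ref{sec:rounding}, measures
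how far the algorithm is from the ideal.

\begin{lemma}\label{lem:rounding}
Condition on the pivot being $p$. Then $\E[q_u]=y_{pu}$ for all $u\in N_p$,
and
\[
\err_p:=\sum_{u,v\in N_p}\bigl|\E[q_uq_v]-y_{puv}\bigr|
\;\le\;\delta\,|N_p|\sum_{u\in N_p}y_{pu}(1-y_{pu}).
\]
\end{lemma}

Here and below, a sum over $u,v$ runs over ordered pairs and includes the
terms with $u=v$.

\section{Analysis}

\subsection{Setup and the Ideal Rounding}

We use the triangle-based framework of~\cite{ACN08,CMSY15}. Consider one
iteration, and let $V$ denote the set of remaining vertices. The cluster
$S$ settles all edges with an endpoint in $S$. Let $ALG(S)$ be the number of
these edges that are violated, and let $LP(S)$ be their total LP value. Our
goal is to compare $\E[ALG(S)]$ with $\E[LP(S)]$.

For $p,u,v\in V$, not necessarily distinct, define
\[
m_p(u)=\begin{cases}y_{pu}&\text{if }u\in N_p,\\
\theta y_{pu}&\text{otherwise,}\end{cases}
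\qquad
j_p(u,v)=\begin{cases}y_{puv}&\text{if }u,v\in N_p,\\
m_p(u)m_p(v)&\text{otherwise.}\end{cases}
\]
Thus $m_p(u)$ is the probability that $u$ joins the pivot $p$, and
$j_p(u,v)$ is the ideal probability that both $u$ and $v$ do. The ideal
cost, removed LP value, and covariance of the pair are
\begin{align*}
\cost_p(u,v)&=\begin{cases}
m_p(u)+m_p(v)-2j_p(u,v)&\text{if $uv$ is a $+$edge,}\\
j_p(u,v)&\text{if $uv$ is a $-$edge,}\end{cases}\\
\lp_p(u,v)&=\ell_{uv}\bigl(m_p(u)+m_p(v)-j_p(u,v)\bigr),\\
\cov_p(u,v)&=j_p(u,v)-m_p(u)m_p(v).
\end{align*}
All three are symmetric in $u$ and $v$, and $\cov_p(u,v)=0$ unless
$u,v\in N_p$. Since $0\le j_p(u,v)\le\min\{m_p(u),m_p(v)\}$, we have
$\cost_p(u,v)\ge0$ and
\begin{equation}\label{eq:lp}
\lp_p(u,v)\ge \ell_{uv}\,m_p(u)\ge 0.
\end{equation}
Let $\Cost$, $\Lp$, and $\Cov$ be the sums of the three quantities over all
$(p,u,v)\in V^3$, and let $\Err=\sum_p\err_p$.

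A \emph{triangle} is any triple $T=(a,b,c)\in V^3$, and its \emph{type} is
the multiset of signs of $ab$, $ac$, and $bc$. Entries may repeat, so
degenerate triangles need no separate treatment. Put
\[
\cost(T)=\cost_a(b,c)+\cost_b(c,a)+\cost_c(a,b),
\]
and define $\lp(T)$ and $\cov(T)$ in the same way. We prove the following
in Section~\ref{sec:triangles}.

\begin{lemma}\label{lem:triangle}
Every triangle $T$ satisfies $\cost(T)+\frac12\cov(T)\le\frac74\lp(T)$.
\end{lemma}

Summing over $V^3$ and dividing by $3$ gives
\begin{equation}\label{eq:sum}
\Cost+\tfrac12\Cov\le\tfrac74\Lp.
\end{equation}

\subsection{Paying for Bad Triangles}

The covariance term is needed for the bad triangle of~\cite{CLN22}, which
has two $+$edges with $y=1/2$ and a $-$edge with $y=0$. There
$\cost(T)=1=2\,\lp(T)$, but $\cov(T)=-1/4$. Up to the rounding error, such
negative covariances are offset by positive ones.

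\begin{claim}\label{claim:variance}
$\Cov\ge-\Err$.
\end{claim}

\begin{proof}
Condition on the pivot $p$ and let $Q=\sum_{u\in N_p}q_u$. Then
\[
\sum_{u,v\in V}\cov_p(u,v)=\sum_{u,v\in N_p}(y_{puv}-y_{pu}y_{pv})
\ge\E[Q^2]-\E[Q]^2-\err_p\ge-\err_p.
\]
Now sum over $p$.
\end{proof}

\subsection{Charging the Rounding Error}

The error at the pivot $p$ is charged to the $+$edges at $p$, which are
settled whenever $p$ joins the cluster of one of its $+$neighbors.

\begin{claim}\label{claim:error}
$\Err\le\delta\,\Lp$.
\end{claim}

\begin{proof}
By Cauchy--Schwarz,
$|N_p|\sum_{u\in N_p}y_{pu}^2\ge\bigl(\sum_{u\in N_p}y_{pu}\bigr)^2$. Hence
Lemma~\ref{lem:rounding} and~\eqref{eq:lp} give
\[
\err_p\le\delta\sum_{u,v\in N_p}y_{pu}(1-y_{pv})
=\delta\sum_{u,v\in N_p}m_u(p)\,\ell_{pv}
\le\delta\sum_{u,v\in V}\lp_u(p,v).
\]
Now sum over $p$.
\end{proof}

\subsection{Completing the Proof}

Set
\[
\rho=\frac{7/4+5\delta/2}{1-\delta}=\frac74+\frac{17}{4(\sqrt r-1)}.
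\]

\begin{lemma}\label{lem:final}
In every iteration, $\E[ALG(S)]\le\rho\,\E[LP(S)]$.
\end{lemma}

\begin{proof}
Condition on the pivot $p$ and let $u\ne v$. We have $\Pr[u\in S]=m_p(u)$
and $\Pr[u,v\in S]=\E[q_uq_v]$. So the expected contributions of $uv$ to
$ALG(S)$ and $LP(S)$ are given by the formulas for $\cost_p(u,v)$ and
$\lp_p(u,v)$, with $\E[q_uq_v]$ in place of $j_p(u,v)$. These two numbers
are equal unless $u,v\in N_p$, because $q$ is deterministic outside $N_p$.
The coefficient of $j_p(u,v)$ has absolute value at most $2$ in the first
formula and at most $1$ in the second. Moreover, $\cost_p(u,u)\ge0$ and
$\lp_p(u,u)=0$. Summing over all pivots and ordered pairs, we get
\[
2|V|\,\E[ALG(S)]\le\Cost+2\Err,\qquad 2|V|\,\E[LP(S)]\ge\Lp-\Err.
\]
Finally, by~\eqref{eq:sum} and the two claims,
\[
\Cost+2\Err\le\tfrac74\Lp+\tfrac52\Err
\le\bigl(\tfrac74+\tfrac52\delta\bigr)\Lp
=\rho(1-\delta)\Lp\le\rho(\Lp-\Err).\qedhere
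\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=(1+\lceil5/\eps\rceil)^2$, so that $\rho\le7/4+\eps$. Compute an
optimal solution with $r+2$ rounds in time $n^{O(r)}$, and run
Algorithm~\ref{alg}. Each edge is settled in exactly one iteration. By
Lemma~\ref{lem:final} and induction on $|V|$, the expected number of
violated edges is at most $\rho$ times the value of the relaxation. This
bounds both the integrality gap and the approximation ratio.
Section~\ref{sec:derand} removes the randomness.
\end{proof}

In particular, $r=400$ gives $\rho<1.974$, so a fixed number of rounds
already achieves the ratio of~\cite{CLN22}.

\section{Bounds for Triangles}\label{sec:triangles}

This section proves Lemma~\ref{lem:triangle}. Fix $T=(a,b,c)$ and write
\[
s=y_{ab},\qquad t=y_{ac},\qquad z=y_{bc},\qquad w=y_{abc}.
\]
We abbreviate $\cost_a(b,c)$ to $\cost_a$, and similarly for the other
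quantities. The lemma is invariant under permuting $a,b,c$. We view the
local distribution as a random partition of the three entries of $T$, in
which equal entries always stay together.

\subsection{$+++$ Triangles}

We first reprove the bound $\cost(T)\le\frac32\lp(T)$ of~\cite{CLN22}. Let
$e$ be the probability of the partition $a|b|c$. The number
$\cost_a=s+t-2w$ is the probability that the partition is $ab|c$ or $ac|b$.
Therefore $\cost(T)=2(1-e-w)$ and
\[
\lp_a=(1-z)(s+t-w)=(\cost_a+e)(\cost_a+w)\ge\cost_a^2+(e+w)\cost_a.
\]
Adding the three such inequalities and using Cauchy--Schwarz,
\[
\lp(T)\ge\tfrac13\cost(T)^2+(e+w)\cost(T)
=\tfrac13(2+e+w)\cost(T)\ge\tfrac23\cost(T).
\]
Next, \eqref{eq:lp} gives $\cost_a+2\cov_a=s(1-t)+t(1-s)\le\lp_b+\lp_c$.
Adding the three such inequalities yields $\cost(T)+2\cov(T)\le2\lp(T)$.
Together,
\[
\cost(T)+\tfrac12\cov(T)
=\tfrac34\cost(T)+\tfrac14\bigl(\cost(T)+2\cov(T)\bigr)
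\le\tfrac{13}{8}\lp(T).
\]

\subsection{$---$ Triangles}

Here $\cov(T)=0$ and $\cost(T)=\theta^2(st+sz+tz)$. By~\eqref{eq:lp},
$\lp_a\ge\theta sz$, $\lp_b\ge\theta tz$, and $\lp_c\ge\theta st$. Hence
$\cost(T)\le\theta\,\lp(T)$.

\subsection{$+--$ Triangles}

Let $bc$ be the $+$edge. Again $\cov(T)=0$, and
\begin{align*}
\cost_a&=\theta s+\theta t-2\theta^2st,&
\lp_a&=(1-z)(\theta s+\theta t-\theta^2st),\\
\cost_b&=\theta sz,&\lp_b&=t\bigl(z+\theta s(1-z)\bigr),\\
\cost_c&=\theta tz,&\lp_c&=s\bigl(z+\theta t(1-z)\bigr).
\end{align*}
So $\cost(T)\le\theta(s+t)(1+z)$. Since $1/2\le\theta\le1$,
\[
\lp(T)=(s+t)\bigl(z+\theta(1-z)\bigr)+(2\theta-\theta^2)(1-z)st
\ge\tfrac12(s+t)(1+z).
\]
Hence $\cost(T)\le2\theta\,\lp(T)=\frac53\lp(T)$.

\subsection{$++-$ Triangles}

Let $bc$ be the $-$edge. Then $\cov(T)=w-st$, and
\begin{align*}
\cost_a&=w,&\lp_a&=z(s+t-w),\\
\cost_b&=s+\theta z(1-2s),&\lp_b&=(1-t)\bigl(s+\theta z(1-s)\bigr),\\
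\cost_c&=t+\theta z(1-2t),&\lp_c&=(1-s)\bigl(t+\theta z(1-t)\bigr).
\end{align*}
Put $h=(s+t)/2$. From $w\le\min\{s,t\}$ and $s+t-w\le1$ we get
$w\le h\le(1+w)/2$. With $\theta=5/6$, the totals are
\begin{align*}
\cost(T)&=w+2h+\tfrac53z(1-2h),\\
\lp(T)&=z(2h-w)+2h-2st+\tfrac53z(1-2h+st).
\end{align*}
We must show that $G:=21\,\lp(T)-12\,\cost(T)-6\,\cov(T)$ is nonnegative.
Expanding,
\[
G=18h-36st-18w+z\,(15+12h-21w+35st).
\]
The coefficient of $z$ is at least $15-9w>0$. Using first $z\ge w$ and then
$st\le h^2$, we obtain
\[
G\ge F(h):=18h-(36-35w)h^2+w(12h-21w-3).
\]
For fixed $w$, the function $F$ is concave, so it suffices to check the two
ends of the range of $h$:
\[
F(w)=5w\,(3-9w+7w^2),\qquad
F\Bigl(\frac{1+w}{2}\Bigr)=\frac w4\,(11-26w+35w^2).
\]
The two quadratics have discriminants $81-84<0$ and $676-1540<0$, so they
are positive. Thus $G\ge0$, and Lemma~\ref{lem:triangle} is proved.\qed

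\section{Correlated Rounding with Relative Error}\label{sec:rounding}

This section proves Lemma~\ref{lem:rounding}. As in~\cite{BRS11}, we follow
the decrease of the total variance as seeds are added.

Fix $p$ and write $N=N_p$; all sums below are over $N$. Let $X_u$ indicate
that $u$ lies in the part of $p$. A \emph{record of length $k$} consists of
seeds $v_1,\dots,v_k$ and values for $X_{v_1},\dots,X_{v_k}$. Let $\E_k$
denote expectation over a record of length $k$ drawn as in
Algorithm~\ref{alg}, so that $\E=\frac1r\sum_{k=0}^{r-1}\E_k$. Given a
record, put
\begin{gather*}
q_u=\Pr[X_u=1\mid\text{record}],\qquad \sigma_u^2=q_u(1-q_u),\\
\gamma_{uv}=\Pr[X_u=X_v=1\mid\text{record}]-q_uq_v.
\end{gather*}
We use $q_u$ and $\sigma_u^2$ for $k\le r$, and $\gamma_{uv}$ for
$k\le r-1$. Each then involves at most $r+2$ vertices, including $p$, and is
computed within one local distribution. If $\sigma_v^2=0$, then
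$\gamma_{uv}=0$, and we read quotients by $\sigma_v^2$ as $0$. Averaging over
the values of the seeds gives
\begin{equation}\label{eq:average}
\E[q_u]=y_{pu},\qquad \E[\gamma_{uv}]=y_{puv}-\E[q_uq_v].
\end{equation}
The first identity is the first assertion of the lemma.

By consistency, a record of length $k+1$ can be drawn by extending one of
length $k$: choose $v\in N$ uniformly and set $X_v=1$ with probability
$q_v$. This changes $q_u$ to
\[
q_u+\frac{\gamma_{uv}}{\sigma_v^2}\,(X_v-q_v),
\]
as one checks for $X_v=1$ and for $X_v=0$. Given $v$ and the old record, the
increment has mean $0$ and variance $\gamma_{uv}^2/\sigma_v^2$, so
$q_u(1-q_u)$ decreases by $\gamma_{uv}^2/\sigma_v^2$ in expectation. Hence
$D_k:=\E_k\sum_u\sigma_u^2$ satisfies
\[
D_k-D_{k+1}=\frac1{|N|}\,\E_k\sum_{u,v}\frac{\gamma_{uv}^2}{\sigma_v^2}
\qquad(0\le k<r).
\]
In particular, $D_0\ge D_1\ge\dots\ge D_r\ge0$. Averaging over $k$ gives
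\[
\E\sum_{u,v}\frac{\gamma_{uv}^2}{\sigma_v^2}\le\frac{|N|D_0}{r}
\qquad\text{and}\qquad
\E\sum_{u,v}\sigma_v^2\le|N|D_0.
\]
By~\eqref{eq:average} and Cauchy--Schwarz,
\[
\err_p\le\E\sum_{u,v}|\gamma_{uv}|
\le\Bigl(\E\sum_{u,v}\frac{\gamma_{uv}^2}{\sigma_v^2}\Bigr)^{1/2}
\Bigl(\E\sum_{u,v}\sigma_v^2\Bigr)^{1/2}\le\delta\,|N|\,D_0.
\]
Since $D_0=\sum_uy_{pu}(1-y_{pu})$, this proves
Lemma~\ref{lem:rounding}.\qed

\section{Derandomization}\label{sec:derand}

We use conditional expectations, as in~\cite{CMSY15,CLN22}. For
$q\in[0,1]^V$, let $\Phi(q)$ be the expectation of $ALG(S)-\rho\,LP(S)$ when
each $u$ is put in $S$ independently with probability $q_u$. This is an
explicit multilinear polynomial of degree at most two.

In one iteration, the pivot and the record have $n^{O(r)}$ possible
outcomes, and each determines a vector $q$ with $q_p=1$. By
Lemma~\ref{lem:final}, one of these vectors has $\Phi(q)\le0$, and we find
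it by enumeration. Since $\Phi$ is affine in each coordinate, we can move
the fractional coordinates to $0$ or $1$, one at a time, without increasing
$\Phi$. The result is a cluster $S\ni p$ with $ALG(S)\le\rho\,LP(S)$. Doing
this in every iteration takes total time $n^{O(r)}$ and yields a clustering
of cost at most $\rho$ times the value of the relaxation.

\end{document}
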